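# Three-loop critical exponents of the Brownian Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Ising order parameter driven by a passive diffusing density belongs to a non-equilibrium universality class, the Brownian Ising model (BIM). Its fixed point has so far been located only at one loop. We compute analytically the complete two-loop beta functions and the three-loop response self-energy, for any number of components. This extends each known BIM exponent by one order in $\epsilon=4-d$: $\eta$ to $\epsilon^2$, and $\nu,z,\eta',\omega$ to $\epsilon^3$. The new term of $z-2$ is positive, which reinforces the stability of the fixed point. The new term of $\eta$ cancels much of the leading one. Extrapolation to $d=3$ gives $\nu\approx0.660$, $z\approx2.030$ and a fluctuation-dissipation splitting $\eta'-\eta\approx0.06$, half of the one-loop value.

---

Most ways of breaking detailed balance leave Ising criticality intact. Diffusing disorder is an exception: Vojta and Dickman argued that it is relevant when $(d+z-2)\nu<2$ [1], as is the case in three dimensions. Scandolo, Pausch, Cates and Di Carlo identified the resulting BIM fixed point [2], and the details are given in Ref. [3]. At this fixed point the correlation exponent $\eta$ differs from the response exponent $\eta'$.

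Those works determine the fixed-point couplings and $\eta$ to order $\epsilon$. They obtain $z$, $\eta'$, $\nu$ and the correction exponent $\omega$ to order $\epsilon^2$. To our knowledge no higher order is available. Both the splitting $\eta'-\eta$ and the small exponent $\omega\approx0.020$, whose sign decides stability, thus rest on a single term. By comparison, $z$ for Model A has been known to three loops since 1984 [4], and is now known to five [5].

In this letter we compute the next term of all five exponents. We allow $n$ components, $n=1$ being the BIM. The expansion coefficients are derived in closed form, with the integrals given in the End Matter. The values in $d=3$ are extrapolations.

The fixed point lies in the fast-diffusion limit [2,3], where the density acts as a Gaussian noise $\sigma$:

$$
\partial_t\psi=\nabla^2\psi-r_0\psi-u_0|\psi|^2\psi+\sigma\psi+\sqrt2\,\xi,\qquad
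\langle\sigma\sigma\rangle(q,t)=2f_0V(q)\delta(t). \tag{1}
$$

Here $V(q)=q^{-2}$ and $\xi$ is a unit white noise. We use minimal subtraction at scale $\mu$. A factor $\Gamma(1+\epsilon/2)/(4\pi)^{d/2}$ is absorbed in $u_0$ and $f_0$ to define the couplings $g$ and $h$. Then $u=2g$ and $f=2h$ correspond to $u_R$ and $\tilde f_R$ of Ref. [2]. Throughout,

$$
N=n+2,\quad L=\ln\tfrac43,\quad c=\ln2,\quad \lambda=\mathrm{Li}_2(\tfrac14),\quad \kappa=\tfrac{\pi^2}{6}-\lambda .
$$

Write the inverse response function as $s+p^2+r_0-\Sigma$, with $s$ the Laplace frequency. Let $\Gamma_1,\Gamma_2,\Gamma_3$ be its derivatives with respect to $s,p^2,r_0$. Let $\Gamma_4$ and $\Gamma_5$ be the noise and quartic vertices, normalized to one at tree level. Their anomalous dimensions $\gamma_i$, with $\Gamma_i\sim\mu^{-\gamma_i}$, give

$$
\eta'=\gamma_2,\quad z=2+\gamma_1-\gamma_2,\quad \eta=\gamma_1+\gamma_2-\gamma_4,\quad \nu^{-1}=2+\gamma_3-\gamma_2,
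$$
$$
\beta_u=u(\epsilon+\gamma_4+\gamma_5-\gamma_1-2\gamma_2),\qquad \beta_f=f(\epsilon+2\gamma_3-\gamma_1-\gamma_2). \tag{2}
$$

The beta functions describe the flow towards the infrared. The form of $\beta_f$ holds because $\sigma$ enters only through $r_0-\sigma$ and receives no feedback. We use the two all-orders relations of Refs. [2,3],

$$
\nu=\frac{2}{d+z-2},\qquad \omega=z-2. \tag{3}
$$

The first follows from $\beta_f=0$. The second is the eigenvalue of the ratio of the two time scales.

At two loops we find

$$
\begin{aligned}
\beta_u/u&=\epsilon-(n+8)u+4f+(9n+42)u^2+(5-9L)f^2-\left[(n+8)(4+L)+N\left(\tfrac{13}3-12L\right)\right]uf,\\
\beta_f/f&=\epsilon-2Nu+N\left(\tfrac{11}2-3L\right)u^2-N\left(\tfrac{25}6+2L\right)uf .
\end{aligned}\tag{4}
$$

For $1\le n<4$ there is a fixed point with $u^\star\simeq\epsilon/2N$ and $f^\star\simeq(4-n)\epsilon/8N$. It is stable, since its leading correction exponents are $\epsilon$, $(4-n)\epsilon/2N$ and $\omega=(72L-16+n)\epsilon^2/96N$. For $n=1$,

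$$
u^\star=\frac\epsilon6+\frac{19-36L}{576}\epsilon^2,\qquad f^\star=\frac\epsilon8-\frac{34+189L}{768}\epsilon^2 . \tag{5}
$$

Our main result is the set of exponents at this point:

$$
\begin{aligned}
\eta&=-\frac\epsilon8+\frac{116-147L}{768}\epsilon^2+O(\epsilon^3),\\
z&=2+\frac{24L-5}{96}\epsilon^2+z_3\,\epsilon^3+O(\epsilon^4),\\
\eta'&=\frac{5-12L}{96}\epsilon^2+\eta'_3\,\epsilon^3+O(\epsilon^4),
\end{aligned}\tag{6}
$$

where

$$
\begin{aligned}
z_3&=-\frac{257}{9216}+\frac{457L}{3072}+\frac{7c}{72}+\frac{31L^2}{64}-\frac{3cL}{32}+\frac{17c^2}{864}-\frac{91\kappa}{864}+\frac{283\lambda}{1728},\\
\eta_3'&=\frac{257}{9216}-\frac{391L}{1024}+\frac{c}{9}-\frac{11L^2}{256}+\frac{5cL}{32}-\frac{95c^2}{864}+\frac{509\kappa}{6912}-\frac{295\lambda}{1728}.
\end{aligned}\tag{7}
$$

Equation (3) then fixes $\nu$ and $\omega$ to order $\epsilon^3$ (Table I). Linearizing Eq. (4) gives the other two correction exponents,

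$$
\omega_1=\epsilon-\frac{24+39L}{32}\epsilon^2,\qquad \omega_2=\frac\epsilon2-\frac{97-42L}{192}\epsilon^2 .
$$

**Table I. Critical exponents** for $n=1$. The $d=3$ column comes from Eq. (14).

| | Refs. [2,3] | New term | Estimate, $d=3$ | Ising [6,7] |
|---|---|---|---|---|
| $\nu$ | $\frac12+\frac\epsilon8+0.028770\,\epsilon^2$ | $+0.005083\,\epsilon^3$ | $0.660(1)$ | $0.62997$ |
| $\eta$ | $-\frac\epsilon8$ | $+0.095978\,\epsilon^2$ | $-0.027(7)$ | $0.03630$ |
| $\eta'$ | $0.016123\,\epsilon^2$ | $+0.025559\,\epsilon^3$ | $0.038(2)$ | $0.03630$ |
| $z$ | $2+0.019837\,\epsilon^2$ | $+0.011919\,\epsilon^3$ | $2.030(3)$ | $2.0245(15)$ |
| $\omega$ | $0.019837\,\epsilon^2$ | $+0.011919\,\epsilon^3$ | $0.030(3)$ | – |

We now derive these results.

*Time-ordered diagrams.* We follow the lines backward in time from the outgoing leg and sum over time orderings [8]. The rules are:

- A quartic vertex, of weight $-g$, splits one line into three.
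- A *rung*, of weight $2hV$, joins two lines at equal times.
- A line leaving a vertex may be contracted with another line through the equal-time correlator $C=k^{-2}$.
- Each time interval gives the inverse of the sum of $k^2$ over the internal lines present. One adds $s$ until the incoming leg is reached.

The loop measure is $\int_k=\int d^dk/[\pi^{d/2}\Gamma(1+\epsilon/2)]$. Massless tadpoles vanish, including the Itô–Stratonovich term. All divergent one-loop subdiagrams reduce to

$$
F(X,M)=\int_q\frac1{(q-x)^2(q^2+M)}=\frac2\epsilon+\hat F+O(\epsilon),\qquad
\hat F=2-\ln(X+M)-\frac MX\ln\Big(1+\frac XM\Big), \tag{8}
$$

where $X=x^2$.

Set $k_1=p-k_2-k_3$, $C_i=k_i^{-2}$ and $D=s+k_1^2+k_2^2+k_3^2$. The two-loop self-energy is

$$
\Sigma^{(2)}=\int_{k_2k_3}\frac{6Ng^2W_C-4Ngh\,W_V}{D},\qquad W_C=C_2C_3,\quad W_V=V(k_2+k_3)\,C_3 . \tag{9}
$$

*Two-loop vertex functions.* At one loop, $\Gamma_3,\Gamma_4,\Gamma_5$ receive $a\int_kk^{-4}$ with $a=-Ng$, $h$ and $3h-(n+8)g$, respectively. Each such term adds $2a$ to $\gamma_i$.

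At two loops, a nested integral has the form $a\int_kk^{-4}(2/\epsilon+\varphi-\ln k^2)$. Subtracting its counterterm leaves the simple pole $a(\varphi-1)/\epsilon$, so it adds $2a(\varphi-1)$ to $\gamma_i$. A product of one-loop integrals adds nothing. Three types of integral remain:

- **I:** $a\int k^{-4}F(k^2,0)$, which adds $2a$.
- **II:** $a\int k^{-4}F(k^2/4,3k^2/4)$, which adds $2a(1-3L)$.
- **P:** $a\iint C_2C_3/D^2$, which has no subdivergence and adds $2aL$. The integral $\iint C_1C_2C_3/D$ equals three of these.

Table II lists all two-loop diagrams of these vertices that contain a rung.

**Table II. Two-loop vertex diagrams.** In the one-loop bubble of $\Gamma_5$, $R$ is the response line. The halves $C$ and $C'$ of the correlator attach to the later and earlier vertex. The incoming leg $E_1$ attaches to the later vertex, and $E_{2,3}$ to the earlier one.

| Vertex | Diagram or position of the rung | $a$ | Type |
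|---|---|---|---|
| $\Gamma_3$ | across the tadpole loop | $-2Ngh$ | I |
| | mass derivative of $C_3$ in $W_V/D$ | $-2Ngh$ | II |
| | mass derivative of $D$ in $W_V/D$ | $-12Ngh$ | P |
| $\Gamma_4$ | two rungs | $h^2$ | I |
| | from one leg to a tadpole on the other | $-2Ngh$ | II |
| $\Gamma_5$ | two rungs, same pair of legs | $3h^2$ | I |
| | two rungs, different pairs | $6h^2$ | II |
| | $RC$, $CC'$ | $-2(n+8)gh$ | I |
| | $E_2E_3$ | $-(n+8)gh$ | product |
| | $E_1R$, $E_1C$ between the vertices | $-2(n+8)gh$ | II |
| | $E_1E_{2,3}$, $E_{2,3}C'$ | $-4(n+8)gh$ | II |
| | $E_1C$, $E_1C'$ before the earlier vertex | $-8(n+8)gh$ | P |
| | $E_{2,3}C$ | $-12(n+8)gh$ | P |
| | tadpole on an incoming leg to another incoming leg | $-6Ngh$ | II |
| | tadpole on the outgoing leg to an incoming leg | $-12Ngh$ | P |

We add the known Model A terms [8], and take $\gamma_{1,2}$ from the leading order of Eq. (13) below. This gives

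$$
\begin{aligned}
\gamma_1&=3LNu^2-2LNuf,\qquad\qquad \gamma_2=\tfrac12Nu^2+(\tfrac16-2L)Nuf,\\
\gamma_3&=-Nu+3Nu^2-(2+3L)Nuf,\\
\gamma_4&=f+\tfrac12f^2+3LNu^2-(1-3L)Nuf,\\
\gamma_5&=3f-(n+8)u+2(5n+22)u^2+(\tfrac92-9L)f^2-[(n+8)(4+L)+3N(1-L)]uf .
\end{aligned}\tag{10}
$$

Inserting these in Eq. (2) yields Eqs. (4) and (5), and the expansion of $\eta$.

*Three-loop self-energy.* By causality the latest vertex is quartic, and it opens three lines. A rung whose two lines are contracted with each other only replaces $C$ by $C[1+hF(k^2,0)]$. Apart from this, the second vertex has two options. It can scatter two of the lines, and the third vertex then merges three lines into one. Or it can open two more lines, and the third vertex then closes four. All other orderings are reducible or contain a massless tadpole.

For a pair $(ij)$ with spectator $l$, define

$$
X=\tfrac14(k_i-k_j)^2,\qquad Z=\tfrac14(k_i+k_j)^2,\qquad M=Z+\tfrac12(s+k_l^2),
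$$

so that $D=2(X+M)$. Scattering of the pair by a rung gives the bubble $b^f_{ij}=F(X,M)$. Scattering by a quartic vertex gives $b_{ij}=F(Z,M)$. The index factor of $b_{ij}$ is $N$ if the pair is then closed on itself by a rung, and $3$ for each other pair. When the last vertex is quartic, these factors combine to $n+8$.

Closing four lines produces the connected equal-time four-point function. Let $T_{abcd}=\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}$, and let $D_4$ be the sum of the four squared momenta. To first order this function is

$$
-2g\,T\prod_iC_i+\frac{2h}{D_4}\sum_{(ij|kl)}\delta_{ij}\delta_{kl}\,V(k_i+k_j)(C_i+C_j)(C_k+C_l),
$$

where the sum runs over the three pairings. The two quartic vertices turn $T$ into $N(n+8)$. They turn the direct pairing into $N^2$, and each crossed pairing into $3N$.

The three-loop self-energy is therefore the sum of prefactor $\times\int_{k_2k_3}(\text{numerator})/D$ over the rows of Table III.

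**Table III. Three-loop diagrams** and their finite parts. Here $V=V(k_2+k_3)$ and $k_2'+k_3'=-k_2-k_3$. The constants $A_{8,9}$ and $\Delta_{8,9}$ are given in the End Matter.

| | Prefactor | Numerator | $A_i$ | $\Delta_i$ |
|---|---|---|---|---|
| 1 | $12Ng^2h$ | $W_CF(k_3^2,0)$ | $3L-\frac{L^2}2$ | $\frac{41L-7}{12}-\frac{L^2}2$ |
| 2 | $-4Ngh^2$ | $W_VF(k_3^2,0)$ | $3L-\frac{L^2}2$ | $\frac7{24}-\frac L{12}$ |
| 3 | $6Ng^2h$ | $W_C\sum_{i<j}b^f_{ij}$ | $6L+\frac{\kappa+3L^2}2$ | $8L-\frac74+\frac{\kappa+3L^2}2$ |
| 4 | $-4Ngh^2$ | $W_V\sum_{i<j}b^f_{ij}$ | $6L+\frac{\kappa+3L^2}2$ | $\frac78+\frac L2$ |
| 5 | $-2N(n+8)g^3$ | $W_C[b_{23}+2b_{12}+F((k_2+k_3)^2,0)]$ | $\kappa+12L-12L^2$ | $\kappa+14L-12L^2-\frac52$ |
| 6 | $2N^2g^2h$ | $V(C_2+C_3)b_{23}$ | $12L-14L^2$ | $\frac76-\frac{7L}3+4L^2$ |
| 7 | $12Ng^2h$ | $V(C_2+C_3)b_{12}$ | $6L+\frac{\kappa-9L^2}2$ | $\frac{11L-1-5L^2}2$ |
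| 8 | $2N^2g^2h$ | $\int_{k_2'}V(C_2+C_3)(C_2'+C_3')/D_4$ | $0.620080$ | $0.184226$ |
| 9 | $12Ng^2h$ | $\int_{k_2'}V(k_2+k_2')(C_2+C_2')(C_3+C_3')/D_4$ | $0.573137$ | $0.231902$ |

We apply the operators $\mathcal A=-\partial_s$ and $\mathcal D=\nabla_p^2/2d-\partial_s$ at $s=p=0$. They give $\Gamma_1-1=\mathcal A\Sigma$ and $\Gamma_1-\Gamma_2=\mathcal D\Sigma$. The resulting integrals diverge logarithmically, and we regulate the infrared by $D/2>\mu^2$.

A two-loop integral then equals $J\mu^{-2\epsilon}/\epsilon$. For $\mathcal A$, both terms of Eq. (9) have $J=J_A$. For $\mathcal D$ they have $J_C$ and $J_V$. To first order in $\epsilon$,

$$
\begin{aligned}
J_A&=L+\epsilon\left(\tfrac32L+\tfrac12\lambda-\tfrac14L^2\right),\\
J_C&=L-\tfrac16+\epsilon\left(\tfrac{11}6L-\tfrac38+\tfrac12\lambda-\tfrac14L^2\right),\\
J_V&=\tfrac1{12}\left[1+\epsilon\left(\tfrac94-\tfrac12L\right)\right].
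\end{aligned}\tag{11}
$$

Inserting a subdiagram $F$ changes the integral to

$$
\left[\frac{2J}{\epsilon}+\langle\hat F\rangle\right]\frac{2\mu^{-3\epsilon}}{3\epsilon}.
$$

Here $\langle\cdot\rangle$ is the four-dimensional two-loop integral with the overall scale removed. The logarithms in $\hat F$ are measured in units of $D/2$.

Rows 5–7 contain two bubbles in series. After differentiation, at most one of them diverges in each term, and we place the cutoff on the remaining two-loop integral. This is allowed because subtracted poles do not depend on the infrared regulator [9].

Next we apply $-d/d\ln\mu^2$. The poles of all nine rows add up to $2/\epsilon$ times the two-loop integrals, with the numerator

$$
12Ng^2\,[4h-(n+8)g]\,W_C-4Ngh\,[4h-(n+8)g-2Ng]\,W_V . \tag{12}
$$

They are cancelled exactly by the one-loop renormalization of $g^2$ and $gh$ in Eq. (9). The remainder differs from the minimally subtracted anomalous dimensions only by multiples of the beta functions. At a fixed point, therefore,

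$$
\begin{aligned}
\frac{z-2+\eta'}{2}&=N(6g^2-4gh)J_A+\sum_i(\text{prefactor})_i\,A_i,\\
\frac{z-2}{2}&=N(6g^2J_C-4ghJ_V)+\sum_i(\text{prefactor})_i\,\Delta_i .
\end{aligned}\tag{13}
$$

Together with Eq. (4), this determines $z$, $\eta'$ and $\nu$ to order $\epsilon^3$ for every $1\le n<4$.

For $n=1$ we insert Eq. (5). The coefficient $z_3/2$ is the sum of five terms:

- $0.007049$ from the two-loop shift of the fixed point;
- $0.022225$ from the $O(\epsilon)$ parts of $J_{C,V}$;
- $-0.059741$, $0.041452$ and $-0.005026$ from the $g^3$, $g^2h$ and $gh^2$ diagrams.

Collecting the closed forms in both lines of Eq. (13) gives Eq. (7).

*Consistency checks.* The leading terms of Eqs. (5) and (6) agree with Ref. [2], and the poles cancel as required by Eq. (12).

Setting $h=0$ tests the three-loop subtraction against known results. Equation (13) then gives

$$
\eta'=\tfrac12Nu^2\left(1-\tfrac\epsilon4\right),\qquad \frac{z-2}{\eta'}=(6L-1)(1-0.188483\,\epsilon).
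$$

These are the static three-loop exponent [8] and the result of Antonov and Vasil'ev [4].

Setting $u=0$ and $d=4$ tests the rungs. The equal-time correlator then solves a Schrödinger equation with an inverse-square potential, which gives $\eta=\sqrt{1-2f}-1$. Its expansion $-f-f^2/2$ agrees with Eq. (10).

*Estimates in three dimensions.* This paragraph is an extrapolation, not a derivation. At the Ising fixed point (subscript $I$), the coupling $f$ has eigenvalue

$$
y=\frac2{\nu_I}-(d+z_I-2)=\frac\epsilon3-0.248014\,\epsilon^2+O(\epsilon^3).
$$

The accurate Ising exponents [6,7] give $y=0.150(2)$ in $d=3$, while $y<0$ in $d=2$. We assume that the BIM fixed point crosses the Ising one at the dimension where $y$ vanishes. Differences between their exponents then contain a factor $y$, which we divide out:

$$
\begin{aligned}
(\eta-\eta_I)/y&=-0.375-0.047\,\epsilon,\\
(z-z_I)/y&=0.0192\,\epsilon+0.0169\,\epsilon^2,\\
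(\eta'-\eta_I)/y&=-0.0072\,\epsilon+0.0153\,\epsilon^2 .
\end{aligned}\tag{14}
$$

This is analogous to expanding $(z-2)/\eta$ in Model A [5]. Setting $\epsilon=1$ gives the estimates in Table I, with $\nu$ taken from Eq. (3). The quoted errors reflect the size of the last term and are not bounds.

Plain truncation of the series gives similar values: $\nu=0.659$, $z=2.032$, $\eta'=0.042$ and $\eta=-0.029$. The exponent $\eta$ is the least certain, since its $[1/1]$ Padé approximant gives $-0.07$.

*Conclusions.* We have located the BIM fixed point at two loops and obtained its response exponents at three loops. The first two terms of $\omega=z-2$ are both positive, so the stability of the fast-diffusion limit no longer rests on one small coefficient. The estimate $\omega\approx0.03$ still implies slow convergence to scaling.

The splitting $\eta'-\eta$ survives the two-loop correction, but our estimate in $d=3$ is about $0.06$ rather than $1/8$. The estimates also suggest that $z$ and $\eta'$ stay within about $0.006$ of their Ising values. Numerical tests of the new class should therefore target $\eta$ and $\nu$.

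## End Matter

*Two-loop constants.* We introduce a Schwinger parameter for $1/D$ and for each factor of $W$. The Gaussian integrals then have determinant $Q=xy-1$, with $x,y>2$. Converting to the cutoff on $D/2$ gives, to order $\epsilon$,

$$
J_A=(1+\epsilon-\epsilon c)\iint Q^{-d/2},\qquad
\{J_C,J_V\}=\left(1+\tfrac32\epsilon-\epsilon c\right)\iint\{x+y-2,\;y\}\,Q^{-d/2-1}.
$$

The required integrals are

$$
\iint Q^{-d/2}=L+\tfrac\epsilon2\left(L+L\ln3+\lambda+\tfrac12L^2\right),\qquad
\iint yQ^{-d/2-1}=\tfrac1{12}\left[1+\epsilon\left(\tfrac34+\tfrac12\ln3\right)\right],
$$
$$
\iint Q^{-d/2-1}=2\iint yQ^{-d/2-1}-\tfrac12\left(1-\tfrac\epsilon4\right)\iint Q^{-d/2}.
$$

These yield Eq. (11).

*Reduction to one variable.* At $s=p=0$ we fix the scale by $Z=1$. Then $k_l^2=4$, $M=3$ and $D=2(X+3)$. With a bar for the angular average, $\langle\phi\rangle=16\int_0^\infty X\,dX\,\bar\phi$. Let $m=\max(X,1)$. For the two lines of the pair,

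$$
\overline{C_i}=\frac1m,\qquad \overline{C_iC_j}=\frac1{(X+1)m},\qquad \overline{k_j^2C_i}=\frac{2(X+1)}m-1 .
$$

Define

$$
\ell_1=\ln\frac{X+3}4,\quad \ell_2=\ln\frac{X+3}{X+2},\quad \ell_3=\ln\frac{2X+2}{X+2},\quad \ell_4=\ln\frac{X+1}X .
$$

Since $\mathcal AD^{-1}=D^{-2}$ and $\mathcal DD^{-1}=k_1^2D^{-3}$, six weights occur. For $\mathcal A$, note that $W_V=C_1C_3$ at $p=0$.

| Case | Weight | $\int w$ | $\int w\,\ell_1$ |
|---|---|---|---|
| $\mathcal A$, spectator in $W$ | $w_1=\frac{X}{m(X+3)^2}$ | $L$ | $L-\frac{L^2}2$ |
| $\mathcal A$, spectator not in $W$ | $w_2=\frac{4X}{m(X+1)(X+3)^2}$ | $L$ | $\frac{\kappa-L^2}2-2L$ |
| $\mathcal D$, $W_C$, $l=1$ | $w_3=\frac{8X}{m(X+1)(X+3)^3}$ | $L-\frac16$ | $\frac{\kappa-L^2}2-\frac{4L}3-\frac14$ |
| $\mathcal D$, $W_C$, $l=2,3$ | $w_4=\frac{X[2(X+1)/m-1]}{2(X+3)^3}$ | $L-\frac16$ | $\frac{17L}{12}-\frac14-\frac{L^2}2$ |
| $\mathcal D$, $W_V$, $l=3$ | $w_5=\frac{X}{2(X+3)^3}$ | $\frac1{12}$ | $\frac18-\frac L{12}$ |
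| $\mathcal D$, $W_V$, $l=1,2$ | $w_6=\frac{2X}{m(X+3)^3}$ | $\frac1{12}$ | $\frac18-\frac L3$ |

If $p$ flows through the spectator, then $\mathcal A=-\frac12\partial_M$ and $\mathcal D=\frac12\partial_M^2$. If it flows through the pair $(12)$, then $\nabla_pX=(k_1-k_2)/2$ and $\nabla_pZ=\nabla_pM=K/2$, with $K=k_1+k_2$. In that case $X$, $Z$ and $M$ each have Laplacian $2$. The product rule for $\mathcal D$ has the cross term $\frac14\nabla_p\phi\cdot\nabla_p\chi$.

*Rows 1–4.* The insertion $\hat F(k_l^2,0)=2+\ell_1$ is integrated against $w_1$ for $A_{1,2}$, against $w_4$ for $\Delta_1$, and against $w_5$ for $\Delta_2$.

For either routing of $p$, differentiating Eq. (8) gives the finite parts

$$
\mathcal A\frac{b^f}D=\frac{2+L+\ell_1}{D^2},\qquad
\mathcal D\frac{b^f}D=(2+L+\ell_1)\frac{k_1^2}{D^3}+\frac1{3D^2}.
$$

Summed over pairs, the weights are $2w_1+w_2$ for $A_{3,4}$, $w_3+2w_4$ for $\Delta_3$, and $w_5+2w_6$ for $\Delta_4$. The last term adds $L$ to $\Delta_3$ and $\Delta_4$.

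*Rows 5–7.* The bubble $b$ has finite part $2-3L+\ell_1$, and we write $[i]=\int w_i\,(2-3L+\ell_1)$. Its derivatives are $\partial_Mb=-L$ and $\partial_M^2b=\frac1{12}$. For the pair $(12)$, $\nabla_pb=(2L-1)K/2$ and $\mathcal Db=\frac L2-\frac1{12}$.

The second bubble, integrated at fixed spectator momentum, is one of three functions:

- $\int C_2/D=b/2$.
- $\int C_2C_3/D=[F(1,1)-F(1,M)]/[2(M-1)]$ for $l=1$. Its value is $3L/4$ and its $M$-derivative is $-L/8$.
- $\int V/D=\tilde b/2$ for $l=3$, where $\tilde b=F((p+k_3)^2/4,M)$. Here $\nabla_p\tilde b=(1-4L)K/2$ and $\mathcal D\tilde b=\frac1{24}$.

In the term $VC_2b_{12}$ we instead differentiate under the integral. The product rule gives:

| Numerator | $\mathcal A$ | $\mathcal D$ |
|---|---|---|
| $W_Cb_{23}$ | $[2]+6L^2$ | $[3]+2L^2+\frac L2$ |
| $W_Cb_{12}$ | $2[1]$ | $2[4]+\frac12(1-2L)^2$ |
| $W_CF((k_2+k_3)^2,0)$ | $\int w_2(2+\ell_1)$ | $\int w_3(2+\ell_1)$ |
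| $V(C_2+C_3)b_{23}$ | $4[1]$ | $4[6]+4L^2$ |
| $VC_3b_{12}$ | $2[1]$ | $[4]+[5]+\frac12(2L-1)(1-4L)$ |
| $VC_2b_{12}$ | $[2]+6L^2$ | $[6]+5L^2-\frac L2$ |

Summing these entries gives rows 5–7.

*Row 8.* The primed loop is $F(1,X+2)$, with finite part $2-(X+2)\ell_2$. Integrating it against $2w_1$ and $2w_6$, with the integrals listed below, gives

$$
\begin{aligned}
A_8&=8c-18L+4\kappa-10\lambda-8c^2+8cL-4L^2,\\
\Delta_8&=\tfrac7{12}-\tfrac{16}3c+\tfrac{77}6L-2\kappa+4\lambda+4c^2-4cL+2L^2 .
\end{aligned}
$$

*Row 9.* Let $Y=(k_2'-k_3')^2/4$, so that $D_4=2(X+Y+2)$. After the primed integration and angular averaging, the numerator is $T_1+T_2+U/X$. The products $C_2C_3$ and $C_2'C_3'$ give

$$
T_1=\frac{2+\ell_2-2(X+1)\ell_3/X}{2(X+1)m},\qquad
T_2=\frac12\int_0^\infty\frac{Y\,dY}{\max(X,Y)\max(Y,1)(Y+1)(X+Y+2)} .
$$

For each of the two mixed products we expand the three propagators in Gegenbauer polynomials [10]. Let $\rho$ be the ratio of the smallest to the largest of $X,Y,1$. The angular average is

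$$
\frac1{XY}\sum_{j\ge0}\frac{(-1)^j\rho^{j+1}}{j+1}=\frac{\ln(1+\rho)}{XY},
\qquad\text{so}\qquad
U=\int_0^\infty\frac{\ln(1+\rho)}{X+Y+2}\,dY .
$$

Put $S=2X(T_1+T_2)$. We integrate the $U$ term by parts in $X$, using $U(0)=U(\infty)=0$:

$$
A_9=\int_0^\infty\!\left[\frac{2S}{(X+3)^2}+\frac{4U'}{X+3}\right]dX,\qquad
\Delta_9=\int_0^\infty\!\left[\frac{4S}{(X+3)^3}+\frac{4U'}{(X+3)^2}\right]dX .
$$

The $Y$ integrals in $S$ and in $U'=\int dY\,(X+Y+2)^{-1}(\partial_X-\partial_Y)\ln(1+\rho)$ are elementary. For $X<1$,

$$
S=\frac{X(2-\ell_1)}{X+1}+\ell_2-\ell_3+\frac{c(X-2)-2\ell_1}{X+2},\qquad
U'=\frac{2\ell_2-\ell_3-\ell_1-c}{X+1}+\frac{\ell_1+2c}{X+2}.
$$

For $X>1$,

$$
S=\frac{2+\ell_1+(X+3)\ell_2}{X+1}-\frac{2\ell_3}X+\frac{X\ell_4-2c}{X+2},\qquad
U'=\frac{c+\ell_4}{X+2}-\frac{c+\ell_2}{X+1}-\frac{\ell_3}{X(X+1)} .
$$

Let $P_j=(X+j)^{-1}-(X+3)^{-1}$. After partial fractions, the only non-elementary integrals needed in this End Matter are the following.

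| Integrand | On $(0,1)$ | On $(1,\infty)$ |
|---|---|---|
| $\ell_1P_1$ | $\frac12(\lambda-c^2+L^2)$ | $\frac12(\kappa+\lambda-c^2)$ |
| $\ell_1P_2$ | $\frac\kappa2-\lambda-c^2+\frac{L^2}2$ | not needed |
| $\ell_2P_1$ | $\lambda-\frac\kappa2+\frac{3c^2}2-cL+\frac{L^2}2$ | $\frac12(c^2-\lambda)$ |
| $\ell_2/(X+3)$ | $\frac\kappa2-\lambda-c^2+cL-\frac{L^2}2$ | $\lambda$ |
| $\ell_3P_0$ | not needed | $\frac\kappa2-\lambda+\frac{c^2}2$ |
| $\ell_3P_1$ | $\lambda-\frac\kappa2+c^2$ | $c^2-\frac\lambda2$ |
| $\ell_4P_2$ | not needed | $\frac12(3\lambda-\kappa-c^2)+3cL$ |

They follow from the substitution $v=1/(X+3)$ and the reflection, inversion and Landen relations of the dilogarithm. One also needs the standard identities

$$
2\,\mathrm{Li}_2(\tfrac13)=\kappa-c^2-(c-L)^2,\qquad \mathrm{Li}_2(\tfrac19)=6\,\mathrm{Li}_2(\tfrac13)-\tfrac{\pi^2}3+\ln^23 .
$$

The four integrals over $(0,\infty)$ are then

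$$
\begin{aligned}
\int\frac{S}{(X+3)^2}&=\tfrac43c+\tfrac1{72}\kappa-\tfrac79\lambda-\tfrac{10}9c^2-\tfrac78L^2=0.128898,\\
\int\frac{U'}{X+3}&=\tfrac56c^2-\tfrac12cL-\tfrac5{12}\kappa+\tfrac{13}{12}\lambda+\tfrac34L^2=0.078835,\\
\int\frac{S}{(X+3)^3}&=\tfrac{13}9c-\tfrac7{96}-\tfrac{19}{48}L+\tfrac{11}{432}\kappa-\tfrac{25}{27}\lambda-\tfrac{28}{27}c^2-\tfrac{15}{16}L^2=0.025829,\\
\int\frac{U'}{(X+3)^2}&=\tfrac{25}{36}c^2-\tfrac14cL-\tfrac{13}{72}\kappa+\tfrac{53}{72}\lambda+\tfrac58L^2-\tfrac78L=0.032146 .
\end{aligned}
$$

Combining them gives

$$
\begin{aligned}
A_9&=\tfrac83c-\tfrac{59}{36}\kappa+\tfrac{25}9\lambda+\tfrac{10}9c^2-2cL+\tfrac54L^2,\\
\Delta_9&=\tfrac{52}9c-\tfrac7{24}-\tfrac{61}{12}L-\tfrac{67}{108}\kappa-\tfrac{41}{54}\lambda-\tfrac{37}{27}c^2-cL-\tfrac54L^2 .
\end{aligned}
$$

## References

[1] T. Vojta and R. Dickman, Phys. Rev. E **93**, 032143 (2016).

[2] M. Scandolo, J. Pausch, M. E. Cates and L. Di Carlo, *Non-equilibrium coupling to a diffusing density breaks Ising universality*, arXiv:2607.02661.

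[3] M. Scandolo and L. Di Carlo, *Non-equilibrium phase transition in the Brownian Ising Model: field theory, renormalization group, and exact results*, arXiv:2607.02667.

[4] N. V. Antonov and A. N. Vasil'ev, Theor. Math. Phys. **60**, 671 (1984).

[5] L. Ts. Adzhemyan *et al.*, *The dynamic critical exponent z for 2d and 3d Ising models from five-loop ε expansion*, arXiv:2111.04719.

[6] F. Kos, D. Poland, D. Simmons-Duffin and A. Vichi, J. High Energy Phys. 08 (2016) 036.

[7] M. Hasenbusch, Phys. Rev. E **101**, 022126 (2020).

[8] A. N. Vasil'ev, *The Field Theoretic Renormalization Group in Critical Behavior Theory and Stochastic Dynamics* (Chapman & Hall/CRC, 2004).

[9] A. A. Vladimirov, Theor. Math. Phys. **43**, 417 (1980).

[10] K. G. Chetyrkin, A. L. Kataev and F. V. Tkachov, Nucl. Phys. B **174**, 345 (1980).
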